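# A Sharp Darling–Kac Law across the Critical Points of Boole-Type Transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S(x)=x-\sum_j p_j/(x-t_j)$ with $p_j>0$. The maps $\alpha S$ include the super generalized Boole transformations. As $|\alpha|$ crosses $1$, they pass from finite ergodicity through infinite ergodicity to dissipation. We prove one limit theorem that covers all three regimes. Put $\varepsilon=-\log|\alpha|$ and $N=\min(n,1/|\varepsilon|)$. Birkhoff sums of length $n$ are within Kolmogorov distance $C\log N/\sqrt N$ of a multiple of the local time of an Ornstein–Uhlenbeck process, uniformly in $n$ and in $\alpha$ near $\pm1$. For the Lyapunov sum this rate is exact whenever $n\varepsilon\le1$. In particular, at $\alpha=\pm1$ the normalized Lyapunov exponent approaches the Mittag-Leffler law at the exact rate $\log n/\sqrt n$.

> An orbit of length $n$ cannot distinguish a critical parameter from one at distance much smaller than $1/n$. The Mittag-Leffler law of infinite ergodic theory should therefore belong to a family of laws describing a whole neighborhood of the critical point. This paper identifies that family for Boole-type maps and determines its accuracy. The family runs from a Gaussian law on the chaotic side to an exponential law on the dissipative side.

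## I. Introduction

For an ergodic map with a finite invariant measure, time averages converge to space averages. The Boole transformation $x-1/x$ instead preserves the Lebesgue measure, for which Adler and Weiss proved it ergodic [2]. Its Birkhoff sums grow like $\sqrt n$. By the Darling–Kac–Aaronson theorem, the normalized sums converge in distribution to the Mittag-Leffler law of order $1/2$ [3].

Okubo and Umeno [1] studied the super generalized Boole (SGB) transformations $S_{K,\alpha}$, which are exact for $|\alpha|$ slightly below $1$ and dissipative for $|\alpha|>1$ [1,4]. Their main theorem states that the critical maps $S_{K,\pm1}$ preserve the Lebesgue measure and are ergodic. They also observed the Mittag-Leffler law numerically for the normalized Lyapunov exponent.

More is known about a fixed critical map. Ergodicity goes back to Li and Schweiger [5], and exactness and the Darling–Kac law to Aaronson [3,6]. Later work gives arcsine laws [7], functional limit theorems [8], and distributional and mixing theorems for wider classes of inner functions [9,10]. The closest quantitative result is due to Terhesiu [11], who obtained error rates in the Darling–Kac law for a fixed Pomeau–Manneville map. Gouëzel [12] proved a Berry–Esseen theorem for a fixed intermittent map with finite invariant measure.

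All these results keep the map fixed while $n\to\infty$, so they do not describe the passage from one regime to another. Theorem III.1 describes this passage, with an error bound that requires no relation between $n$ and $\alpha$. Theorem III.2 gives a matching lower bound. To my knowledge, the interpolating limit theorem, the uniform bound and the exact critical rate are new, even for $\alpha(x-1/x)$.

The proof uses operator renewal theory, introduced by Sarig [13] and developed for infinite measures by Melbourne and Terhesiu [14]. The description of the Ornstein–Uhlenbeck local time that we use is classical [15]. The additional work is to compare the two uniformly in $\alpha$, in both the time variable and the value of the sum.

## II. Boole-type transformations and the limiting process

Fix $d\ge2$, distinct real numbers $t_j$, and $p_j>0$. Put

$$S(x)=x-\sum_{j=1}^{d-1}\frac{p_j}{x-t_j},\qquad b=\sum_jp_j,\qquad T=\alpha S,\qquad |\alpha|=e^{-\varepsilon}. \tag{1}$$

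Both signs of $\alpha$ are allowed. The $d$ roots of $S(x)=y$ have sum $y+\sum t_j$. Differentiating in $y$ shows that the Perron–Frobenius operator of $T$ satisfies

$$\widehat T1=e^{\varepsilon}. \tag{2}$$

The SGB transformations correspond to $S(\cot\theta)=K\cot K\theta$. For them $d=K$ and

$$t_j=\cot\frac{j\pi}K,\qquad p_j=1+t_j^2,\qquad b=\frac{K^2-1}3,\qquad S'(x)=\prod_j\frac{1+x^2}{(x-t_j)^2}. \tag{3}$$

**Definition II.1.** An observable $f\ge0$ is *admissible* if $I=\int f\,dx>0$ and $f=f_0+c_0\log S'$, where $c_0\ge0$, $f_0\in C^1(\mathbb R)$, $f_0=O(x^{-2})$ and $f_0'=O(|x|^{-3})$. A probability density $\rho\in C^1(\mathbb R)$ is *admissible* if $\rho$ and $\rho'$ are $O(|x|^{-3})$.

The choice in [1], namely $f=\log S'$ with a normal initial density, is admissible. We fix admissible $f$ and $\rho$, draw $x$ from $\rho$, and study

$$\Lambda_n=\sum_{k=0}^{n-1}f(T^kx).$$

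Constants $c,C>0$ depend only on $S,f,\rho$ and may change from line to line. We write

$$\varepsilon_\pm=\max(\pm\varepsilon,0),\qquad M_t=\min(t,1/|\varepsilon|),\qquad \omega_t=e^{-|\varepsilon|t/2}.$$

Let $L_t=L^\varepsilon_t$ be the occupation density at $0$ of the process $d\eta_t=-\varepsilon\eta_t\,dt+d\beta_t$, $\eta_0=0$, where $\beta$ is a standard Brownian motion. Define

$$w(t)=\Big(\int_0^te^{2\varepsilon u}du\Big)^{-1/2},\qquad \nu=-w'=\tfrac12e^{2\varepsilon t}w^3,$$

$$\Psi_0(s)=s\int_0^\infty e^{-st}w(t)\,dt=w(\infty)+\int_0^\infty(1-e^{-st})\nu(t)\,dt. \tag{4}$$

Here $w(\infty)=\sqrt{2\varepsilon_-}$, and $\nu(t)\asymp t^{-3/2}$ for $t\le1/|\varepsilon|$. For all $t>0$,

$$w^2\le C(t^{-1}+\varepsilon_-),\qquad \nu\le CM_t^{-3/2}e^{-|\varepsilon|t},\qquad |\nu'|\le C\nu/M_t. \tag{5}$$

We repeatedly use $M_t^{-\gamma}e^{-3|\varepsilon|t/4}\le C_\gamma t^{-\gamma}\omega_t$ for $\gamma\ge0$.

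For complex $s$ put $r=|s|+|\varepsilon|$. Put $\chi=|s|/r$ if $\varepsilon>0$, and $\chi=1$ otherwise. Finally, let $\kappa_0=I/\sqrt{\pi b}$.

**Lemma II.1.** Let $\kappa_0/2\le\kappa\le2\kappa_0$ and $H(t,z)=\mathbb P(\kappa L_t>z)$. The inverse of $\kappa L$ is a subordinator, killed if $\varepsilon<0$, with Laplace exponent $\Psi=\sqrt{2/\pi}\,\Psi_0/\kappa$. Moreover,

$$|\Psi|\le Cr^{1/2},\qquad |\Psi'|\le Cr^{-1/2}\qquad(\operatorname{Re}s>-|\varepsilon|/4), \tag{6}$$

$$|\Psi|\le Cr^{1/2}\chi,\qquad \operatorname{Re}\Psi\ge cr^{1/2}\chi^2\qquad(\operatorname{Re}s>0), \tag{7}$$

and, in the sense of Lipschitz bounds for $t>0$ and $z\ge0$,

$$|\partial_tH|\le C\big(t^{-1}+\sqrt{\varepsilon_+/t}\big),\qquad |\partial_zH|\le C\big(t^{-1/2}+\sqrt{\varepsilon_-}\big). \tag{8}$$

*Proof.* The transition density of $\eta$ from $0$ to $0$ is $(2\pi)^{-1/2}e^{\varepsilon t}w(t)$. The Laplace exponent of the inverse of $L$ is the reciprocal of the Laplace transform of this density [15].

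For $\varepsilon>0$, the transforms of $w$ and $e^{\varepsilon t}w$ are the beta integrals

$$(2\varepsilon)^{-1/2}\mathrm B\big(\tfrac s{2\varepsilon}+\tfrac12,\tfrac12\big),\qquad (2\varepsilon)^{-1/2}\mathrm B\big(\tfrac s{2\varepsilon},\tfrac12\big).$$

Their product is $\pi/s$, and in particular $\int_0^\infty w=\pi/\sqrt{2\varepsilon}$. Changing the sign of $\varepsilon$ exchanges the two functions, and the case $\varepsilon=0$ is immediate. This identifies $\Psi$.

For (6), split the last integral in (4) and its derivative at $t=1/r$, and use (5). In the tail of the derivative, use the exponential decay if $|s|\le|\varepsilon|$, and integrate by parts otherwise.

The first bound in (7) follows from (6) and $|\Psi_0|\le|s|\int w$. For the second, note that $\operatorname{Re}(1-e^{-st})\ge c|st|^2$ for $t\le1/r$. Hence $\operatorname{Re}\Psi_0\ge w(\infty)+c|s|^2r^{-3/2}$.

For (8), write the density of the subordinator at level $z$ as

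$$P_z(t)=\partial_tH=\frac1{2\pi}\int e^{st-z\Psi(s)}d\theta,\qquad s=1/t+i\theta.$$

Integration by parts gives $tP_z(t)\le Cz\int r^{-1/2}|e^{-z\Psi}|\,d\theta$. Put $\hat z=z\sqrt{\varepsilon_+}$.

If $\hat z\le1$, then $|e^{-z\Psi}|\le Ce^{-cz\sqrt r}$, and so $tP_z\le C$. If $\hat z>1$, split both integrals at $|s|=\varepsilon$. By (7), $P_z\le C\varepsilon\hat z^{-1/2}$ and $tP_z\le C\hat z^{1/2}$. The geometric mean of these two bounds gives $P_z\le C\sqrt{\varepsilon/t}$.

Comparing Laplace transforms shows that $-\partial_zH$ is a bounded multiple of

$$(w*P_z)(t)\le w(t/2)+\sup_{[t/2,t]}P_z\int_0^tw.$$

The bounds on $w$ and $\int w$ finish the proof. ∎

## III. A uniform limit law near $\alpha=1,-1$

**Theorem III.1.** There are $\varepsilon_0,C>0$ such that the following holds for $|\varepsilon|\le\varepsilon_0$. If $\varepsilon>0$, the time average $\bar f=\lim\Lambda_n/n$ exists and is constant almost everywhere. Put

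$$\kappa=\bar f\sqrt{\pi/\varepsilon}\quad(\varepsilon>0),\qquad \kappa=\kappa_0\quad(\varepsilon\le0). \tag{9}$$

Then $\kappa\to\kappa_0$ as $\varepsilon\to0$. For every $n\ge2$, with $N=\min(n,1/|\varepsilon|)$,

$$\sup_z\big|\mathbb P(\Lambda_n\le z)-\mathbb P(\kappa L_n^\varepsilon\le z)\big|\le C\,\frac{\log N}{\sqrt N}. \tag{10}$$

*Proof.* Write $\ell=\log N$. By enlarging $C$ we may assume that $N$ is large.

### A. Excursions

Choose $y^-$ to the left of all poles and $y^+$ to their right, such that $T$ exchanges them if $\alpha>0$ and fixes them if $\alpha<0$. At $\varepsilon=0$ these points exist by the intermediate value theorem. They are repelling, so they persist for small $\varepsilon$. Let $Y=[y^-,y^+]$.

Let $\phi_0\ge0$ be the first entrance time to $Y$, and let $\phi\ge1$ be the first return time on $Y$. Both may be infinite. Put $G=\sum_{i<\phi}f\circ T^i$. We write $m$ for Lebesgue measure on $Y$, $m(u)=\int_Yu$, and $\|\cdot\|$ for the Lipschitz norm on $Y$.

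A point $y\notin Y$ has one preimage $\xi(y)$ outside $Y$ and $d-1$ preimages $\zeta_j(y)$ in $Y$. Near infinity these have Laurent expansions, uniform in $\varepsilon$:

$$\xi(y)=\frac y\alpha+\frac{\alpha b}y+O(y^{-2}),\qquad \zeta_j(y)=t_j-\frac{\alpha p_j}y+O(y^{-2}). \tag{11}$$

For $k\ge1$, the set $Y_k=\{\phi_0=k\}$ consists of one interval on each side of $Y$. Each is the image of $Y$ under a branch $\xi_k$ of $T^{-k}$, with $\xi_{k+1}=\xi\circ\xi_k$. Every branch of the return map is onto $Y$. The inverse branches with return time $k\ge2$ are $\psi=\zeta_j\circ\xi_{k-1}$.

Write $\{\phi_0\le k\}=[y_k^-,y_k^+]$. At $\varepsilon=0$ we have $y_k^\pm\to\pm\infty$. Indeed, finite limits would give a fixed point if $\alpha=1$, or a two-cycle with one point on each side if $\alpha=-1$. Both are excluded, because $S(x)<x$ to the right of the poles and $S(x)>x$ to their left.

Thus (11) applies on $Y_k$ for all $k\ge k_0$ and all small $\varepsilon$. In the estimates below, the indices $k<k_0$ are covered by compactness.

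*Size of the branches.* For $y\in Y$ put $X_k=\xi_k(y)^2$. By (11),

$$X_{k+1}=e^{2\varepsilon}X_k+2b+O(X_k^{-1/2}),\qquad \frac{dX_{k+1}}{dX_k}=e^{2\varepsilon}\big(1+O(X_k^{-3/2})\big). \tag{12}$$

The quantity $X_{k+1}-e^{2\varepsilon}X_k$ lies between $b$ and $3b$. Hence $X_k\asymp w(k)^{-2}\ge cM_k$. Insert this into the error terms, sum the first relation and multiply out the second. Since $|\psi'|\asymp X_{k-1}^{-3/2}|X_{k-1}'|$, we obtain

$$X_k=\frac{2b}{w(k)^2}\big(1+O(M_k^{-1/2})\big),\qquad |\psi'|=\nu(k)\exp O(1+|\varepsilon|^{3/2}k). \tag{13}$$

In particular, $f\le Cw(k)^2$ on $\{\phi_0\ge k\}$, and $\mathbb P(\phi_0>k)\le C/M_k$.

*Return times.* Let $m_k=m(\phi=k)$ and $Z_k=(y_k^+)^2+(y_k^-)^2$. By (11) and (13),

$$m_{k+1}=\int_{Y_k}\sum_j|\zeta_j'|=\frac b2(2b)^{-3/2}w(k)^3(Z_k-Z_{k-1})\big(1+O(M_k^{-1/2})\big).$$

The map $\xi$ sends $\{y_{k-1}^\pm\}$ onto $\{y_k^\pm\}$. For $k\le1/|\varepsilon|$, the first relation in (12) therefore gives

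$$Z_k-Z_{k-1}=4be^{2\varepsilon k}\big(1+O(M_k^{-1/2})\big).$$

For larger $k$, the second relation gives the same formula with an extra factor $\exp O(|\varepsilon|^{3/2}k)$. Integrating $\sum|\zeta_j'|$ over $\{\phi_0=\infty\}$ as well, we find

$$m_k=\sqrt{2b}\,\nu(k)+O(k^{-2}\omega_k),\qquad m_\infty=\sqrt{2b}\,w(\infty)+O(\varepsilon_-). \tag{14}$$

*Distortion.* We have $|\xi''/\xi'|\le C(1+|y|)^{-3}$, and the intervals $\xi_i(Y)$ are disjoint. So $\log|\xi_k'|$ has bounded oscillation, and $|\xi_k'|\asymp|\xi_k(Y)|$. By (13), $1+|y|$ varies by a bounded factor on $\xi_k(Y)$. Therefore

$$|\xi_k'|\le C(1+|\xi_k|),\qquad \sum_k(1+|\xi_k|)^{-2}|\xi_k'|\le C. \tag{15}$$

The chain rule now bounds $|\xi_k''/\xi_k'|$ and $|\psi''/\psi'|$ uniformly.

Also $|\psi'|\le\theta_0<1$. For large $k$ this follows from (13), and for bounded $k$ from $\inf_YS'>1$.

The entrance point $T^{\phi_0}x$ has density $v=\rho|_Y+\sum\rho\circ\xi_k\,|\xi_k'|$, where the sum runs over all the branches $\xi_k$. By (15), $\|v\|\le C$. Its mass is $m(v)=1-O(\varepsilon_-)$.

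*The observable.* The part of $G\circ\psi$ coming from $\log S'$ is $c_0(k\varepsilon-\log|\psi'|)$. The remaining part is $f_0\circ\psi+\sum_{1\le i<k}f_0\circ\xi_i$. Thus

$$0\le G\circ\psi\le C(\log2k+|\varepsilon|k),\qquad |(G\circ\psi)'|\le C.$$

Next compare $\psi$ with $\tilde\psi=\zeta_j\circ\xi_{k+1}$. Two steps are taken because excursions alternate sides when $\alpha<0$.

In the coordinate $u=1/y$, the map $\zeta_j$ is an analytic diffeomorphism near $0$, and $\xi\circ\xi$ becomes $e^{-2\varepsilon}u+O(u^3)$. Hence $\tilde\psi'/\psi'$ is an analytic function $1+O(|\varepsilon|+u^2)$ of $u=1/\xi_{k-1}$. Here $u^2\le C/M_k$ and $|u'|\le Ck^{-3/2}$. Together with (15), this shows that

$$\|\tilde\psi-\psi\|+\big\|\log|\tilde\psi'/\psi'|\big\|+\|G\circ\tilde\psi-G\circ\psi\|\le C/M_k.$$

Define $R_k(q)u=\sum_\psi e^{-qG\circ\psi}|\psi'|\,u\circ\psi$, summing over the branches with return time $k$. For a small fixed $\delta>0$ and complex $|q|\le2\delta$, the preceding bounds give

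$$\|R_k(q)\|\le Ck^{-3/2+C|q|}\omega_k,\qquad \|R_{k+2}(q)-R_k(q)\|\le Ck^{-5/2+C|q|}\omega_k. \tag{16}$$

### B. The return map

If $\varepsilon<0$, the set $\{\phi=\infty\}$ consists of $d-1$ intervals. Complete the return map by sending each of them affinely onto $Y$. Its transfer operator is then

$$\mathcal L=\sum_kR_k(0)+R_\infty,\qquad \|R_\infty\|\le C\sqrt{\varepsilon_-}.$$

For $\varepsilon\ge0$ we take $R_\infty=0$.

A standard coupling argument, as in [16], gives a uniform spectral gap. Consider the cone of positive functions whose logarithm is $K_0$-Lipschitz. For $u$ in this cone, $\log\mathcal Lu$ is $(\theta_0K_0+C)$-Lipschitz. If $K_0$ is large, $\mathcal Lu-c\,m(u)$ therefore lies in the cone for a fixed $c>0$.

A Lipschitz function $u$ of mean zero is a difference of two cone functions of equal mass $O(\|u\|)$. Subtracting the common constant at each step gives

$$\|\mathcal L^ju\|\le Ce^{-cj}\|u\|\qquad\text{if }m(u)=0. \tag{17}$$

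Let $h$ be the invariant probability density of $\mathcal L$, and put $\bar G=\int_{\phi<\infty}Gh\,dm$.

For $\varepsilon\ge0$ almost every orbit enters $Y$, so (17) implies that $T$ is conservative and ergodic. At $\varepsilon=0$ this recovers the ergodicity theorem of [1]. For $\varepsilon>0$, Birkhoff's theorem for the return map gives $\bar f=\bar G/m(\phi h)$.

We claim that

$$\Big\|h-\frac1{|Y|}\Big\|\le\frac C{\sqrt N},\qquad \bar G=\frac I{|Y|}+O\Big(\frac\ell{\sqrt N}\Big),\qquad \kappa=\kappa_0+O\Big(\frac\ell{\sqrt N}\Big). \tag{18}$$

Put $\widehat T_ou=\widehat T(1_{\mathbb R\setminus Y}u)$. By (2), the image of $m|_{\{\phi\ge i\}}$ under $T^i$ has density $g_i=e^\varepsilon\widehat T_o^{\,i-1}1-\widehat T_o^{\,i}1$. Hence

$$\sum_{i=1}^jg_i-1=(e^\varepsilon-1)\sum_{i=0}^{j-1}\widehat T_o^{\,i}1-\widehat T_o^{\,j}1. \tag{19}$$

Let $J=\lfloor N\rfloor$ and $Y_0=Y$. By (12) and (13), $\sum_{i\le J}|Y_i|\le C\sqrt N$ and $|Y_J|\le C/\sqrt N$.

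On $Y$ we have $g_i=R_i(0)1$ and $\|\widehat T_o^{\,i}1\|\le C|Y_i|$. Thus (19) with $j=J$, together with (16), gives $\|\mathcal L1-1\|\le C/\sqrt N$. The first claim follows from (17).

For the second claim, write

$$\int_{\phi\le J}G\,dm=\int_{\phi\le J}f\,dm+\sum_{l=1}^{J-1}\int_{Y_l}f\sum_{i=1}^{J-l}g_i.$$

Since $\int_{Y_l}\widehat T_o^{\,i}1=|Y_{l+i}|$, the inner sum is within $C/\sqrt N$ of $1$ in $L^1(Y_l)$. Also $f\le C/l$ on $Y_l$. Replacing the inner sums by $1$ therefore costs $O(\ell/\sqrt N)$.

The omitted integrals are those of $G$ over $\{J<\phi<\infty\}$, and of $f$ over $\{\phi>J\}$ and $\{\phi_0\ge J\}$. By part A, and because the singularities of $f$ are logarithmic, each is $O(\ell/\sqrt N)$. This proves the second claim.

For $\varepsilon>0$, (14) gives $\sum km_k=\pi\sqrt{b/\varepsilon}+O(\log(1/\varepsilon))$. The third claim follows from the first two.

### C. The Laplace transform

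For an orbit starting in $Y$, let $\Gamma_t$ be the sum of $G$ over the excursions completed by time $t$. Put $F(t,z)=m(v1_{\{\Gamma_t>z\}})$ for $t,z\ge0$. Define

$$R(s,q)=\sum_ke^{-sk}R_k(q),\qquad W=\frac{R(s,0)-R(s,q)}q.$$

Decomposing according to the excursion that takes the sum past $z$ gives, for $\operatorname{Re}s,\operatorname{Re}q>0$,

$$\widehat F(s,q):=\int_0^\infty\!\!\int_0^\infty e^{-st-qz}F\,dt\,dz=\frac1s\,m\big(W(1-R)^{-1}v\big). \tag{20}$$

Here $\sum_jR^j$ converges in $L^1$. The corresponding transform of $H$ is $1/[s(q+\Psi(s))]$.

We continue (20) to $|q|\le2\delta$ and to $s$ in

$$\Omega=\{\operatorname{Re}s\ge1/n-|\varepsilon|/4,\ |s|\le N^{-1/6}\}.$$

On $\Omega$ we have $1/(2N)\le r\le2N^{-1/6}$ and $|e^{-sk}|\omega_k\le e^{-k/(4N)}$. Write $V=\mathcal L-R=U+Q$, where

$$U(s,q)=R_\infty+\sum_k(1-e^{-sk})R_k(q),\qquad Q(q)=\sum_k\big(R_k(0)-R_k(q)\big).$$

The function $Q$ is uniformly bounded and analytic, with $Q(0)=0$ and $m(Q'(0)h)=\bar G$. Splitting the sums at $k=1/r$ gives

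$$\|U\|\le Cr^{1/2-C|q|},\qquad \|\partial_sU\|\le Cr^{-1/2-C|q|}. \tag{21}$$

Only the tail of $\partial_sU=\sum ke^{-sk}R_k(q)$ needs comment. If $|s|\le|\varepsilon|$, sum it absolutely. Otherwise multiply it by $1-e^{-2s}$, whose modulus is at least $r/2$, and sum by parts using the second bound in (16).

Let $\Pi u=m(u)h$. By (17) and (21), the operator $B=(1-\mathcal L+\Pi+V)^{-1}$ is uniformly bounded when $\delta$ is small and $N$ is large. It satisfies $Bh=h-BVh$ and $m(Bu)=m(u)-m(VBu)$. Since $\Pi$ has rank one,

$$(1-R)^{-1}v=Bv+\frac{m(Bv)}D\,Bh,\qquad D=1-m(Bh)=m(Vh)-m(VBVh). \tag{22}$$

In particular $D=\bar Gq+O(|q|^2+r^{1/4})$. Decrease $\delta$ if necessary. By Rouché's theorem, $D$ has exactly one zero $q=-\Psi_*(s)$ in $|q|\le2\delta$. Also $|D|\ge c$ for $\delta/2\le|q|\le2\delta$. Let $A(s)$ be the residue of $s\widehat F$ at this zero.

*Location of the pole.* Choose $C_1$ with $|\Psi|\le C_1r^{1/2}/4$, and restrict to $|q|\le C_1r^{1/2}$. Write $\mathcal O(\mu)$ for a quantity that is $O(\mu)$ and whose $s$-derivative is $O(\mu/r)$.

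On the larger disc $|q|\le1/\ell$, the factor $r^{-C|q|}$ in (21) is bounded. Schwarz's lemma on that disc gives

$$V=\mathcal O(r^{1/2}),\qquad W=\frac{Q(q)}q+\frac{U(s,q)-U(s,0)}q=Q'(0)+\mathcal O(\ell r^{1/2}).$$

Next we compare $m(U(s,0)1)=m_\infty+\sum(1-e^{-sk})m_k$ with $\Psi_0$. The errors in (14) contribute $\mathcal O(\ell r)$. The function $t\nu(t)$ varies by $O(k^{-3/2}\omega_k)$ on $[k,k+1]$, so

$$\Psi_0'(s)=\frac{1-e^{-s}}s\sum_kk\nu(k)e^{-sk}+O(1)$$

whenever $|s|\le1$ and $\operatorname{Re}s>-|\varepsilon|/4$. By (6), the sum itself equals $\Psi_0'(s)+O(1)$. Integrating from $0$ to $s$ yields $m(U(s,0)1)=\sqrt{2b}\,\Psi_0+\mathcal O(\ell r)$.

Insert $V=U(s,0)+qW$ into (22), and use (18) and $N^{-1/2}\le Cr^{1/2}$. This gives

$$D=\frac I{|Y|}\big(q+\Psi(s)+E(s,q)\big),\qquad E=\mathcal O(\ell r).$$

The zero therefore lies in $|q|\le C_1r^{1/2}/2$. There, by Cauchy's estimates, each $q$-derivative costs a factor $Cr^{-1/2}$. At the zero we have

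$$\Psi_*=\Psi+E,\qquad \Psi_*'=\frac{\Psi'+\partial_sE}{1+\partial_qE},\qquad A=\frac{m(WBh)\,m(Bv)}{\partial_qD}.$$

It follows that

$$\Psi_*-\Psi=\mathcal O(\ell r),\qquad A-1=\mathcal O(\ell r^{1/2}). \tag{23}$$

On the line $\operatorname{Re}s=1/n$ these bounds improve to

$$|\Psi_*-\Psi|\le C\ell r\chi^2,\qquad |A-1|\le C\ell r^{1/2}\chi. \tag{24}$$

This needs proof only if $\varepsilon>0$ and $|s|<\varepsilon/8$. In that case the disc $|s|\le\varepsilon/8$ lies in $\Omega$. Since $V(0,0)=0$, we have $\Psi_*(0)=0$ and $A(0)=1$. Moreover

$$\Psi_*'(0)=m(\phi h)/\bar G=1/\bar f=\Psi'(0),$$

where the last equality is the reason for the choice (9). Schwarz's lemma on this disc now turns (23) into (24).

By (7) and (24), $\operatorname{Re}\Psi_*\ge\frac12\operatorname{Re}\Psi>0$ on the line.

### D. Inversion

Extend $F$ and $H$ by zero outside $t,z\ge0$. Convolve both with a centered Gaussian having variance $\sigma_1^2=\sqrt n$ in $t$ and variance $\sigma_2^2=a\log n$ in $z$, where $a=8/\delta^2$. Call the results $F^\sharp$ and $H^\sharp$. We show that

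$$|F^\sharp-H^\sharp|\le C\ell/\sqrt N\qquad(n/2\le t\le2n,\quad a\log n\le z\le2n). \tag{25}$$

Invert the transforms along $\operatorname{Re}s=\operatorname{Re}q=1/n$, where they are bounded by $n^2$. Because of the Gaussian factors, restricting to $|\operatorname{Im}s|\le n^{-1/5}$ and $|\operatorname{Im}q|\le\delta$ costs $O(1/n)$.

Move the $q$-segment to $\operatorname{Re}q=-\delta/2$. On the three new sides of the rectangle, the transforms are $O(n)$ and $|e^{qz+\sigma_2^2q^2/2}|\le Cn^{-3}$. Up to $O(1/n)$, only the residues remain:

$$F^\sharp-H^\sharp=\frac1{2\pi}\int_{|\theta|\le n^{-1/5}}e^{st+\sigma_1^2s^2/2}\,\frac{\Delta(s)}s\,d\theta+O(1/n). \tag{26}$$

Here $s=1/n+i\theta$, and

$$\Delta=A\,\mathcal E(\Psi_*)-\mathcal E(\Psi),\qquad \mathcal E(p)=e^{-zp+\sigma_2^2p^2/2}.$$

On the segment from $\Psi$ to $\Psi_*$, (7) and (24) give $|p|^2\le Cr^{1/2}\operatorname{Re}p$. Since $1\le\sigma_2^2\le z$ and $r$ is small, on this segment

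$$|\mathcal E^{(i)}(p)|\le Cz^i\exp(-czr^{1/2}\chi^2),\qquad i=0,1,2. \tag{27}$$

**(I) The case $\hat z=z\sqrt{\varepsilon_+}\le1$.** The right side of (27) is at most $Cz^ie^{-cz\sqrt r}\le Cr^{-i/2}$. With (6) and (23), this gives $\Delta=\mathcal O(\ell r^{1/2})$.

Integrate by parts in (26), using $|\sigma_1^2s^2e^{\sigma_1^2s^2/2}|\le C$. The boundary terms are $O(1/n)$, and the remaining integral is at most

$$\frac{C\ell}n\int\frac{r^{1/2}}{|s|^2}\,d\theta\le C\ell\big(n^{-1/2}+|\varepsilon|^{1/2}\big).$$

**(II) The case $\hat z>1$.** Now $\varepsilon>0$ and $|s|=r\chi$. By (24) and (27),

$$|\Delta/s|\le C\ell r^{-1/2}(1+zr^{1/2}\chi)\exp(-czr^{1/2}\chi^2).$$

For $|s|\le\varepsilon$ this is at most $C\ell(\hat z/\varepsilon)^{1/2}e^{-c\hat z\theta^2/\varepsilon^2}$, whose integral is $O(\ell\sqrt\varepsilon)$. For $|s|>\varepsilon$ it is at most $C\ell|\theta|^{-1/2}e^{-cz\sqrt{|\theta|}}$, whose integral is $O(\ell/z)=O(\ell\sqrt\varepsilon)$.

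This proves (25).

### E. Return to the Birkhoff sum

If $\varepsilon<0$, assume first that $n\le n_1=\lceil3|\varepsilon|^{-1}\log(1/|\varepsilon|)\rceil$. Then in all cases

$$\varepsilon_-n\le C\log n,\qquad (n^{-1/2}+\sqrt{\varepsilon_-})\log n\le C\ell/\sqrt N.$$

By (8), changing $t$ near $n$ by $O(\sqrt n)$ and $z$ by $O(\log n)$ changes $H$ by $O(\ell/\sqrt N)$.

Except with probability $O(1/n)$, the two Gaussian displacements are at most $\sqrt n$ and $a\log n$. In the positive quadrant, $F$ and $H$ increase in $t$ and decrease in $z$. Hence (25) implies

$$|F(t,z)-H(n,z)|\le C\ell/\sqrt N\qquad(|t-n|\le\sqrt n,\quad 2a\log n\le z\le n). \tag{28}$$

It remains to account for the initial stretch and the unfinished excursion. We use three facts.

1. We have $\mathbb P(\phi_0>\sqrt n)\le C/\sqrt N$.
2. A stretch of at most $n$ consecutive points outside $Y$ contributes at most $C\sum_{k\le n}w(k)^2\le C\log n$. This is because its $k$th point from the end has $\phi_0\ge k$.
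3. Each return point has density at most $\mathcal L^jv\le C$, and $m(f>u)\le Ce^{-cu}$. So $f\le C\log n$ at all of the first $n+1$ visits to $Y$, except with probability $O(1/n)$.

Since $f\ge0$, these facts give

$$F(n-\sqrt n,z)-\frac C{\sqrt N}\le\mathbb P(\Lambda_n>z)\le F(n,z-C\log n)+\frac C{\sqrt N}.$$

With (28), this proves (10) for $C_2\log n\le z\le n$, where $C_2$ is a large constant. The other values of $z$ follow by monotonicity. Indeed, $1-H(n,C_2\log n)\le C\ell/\sqrt N$ by (8), and $H(n,n)\le\kappa\,\mathbb EL_n/n\le C/\sqrt N$.

Finally let $\varepsilon<0$ and $n>n_1$. By (2), $\widehat T^k\rho\le Ce^{-|\varepsilon|k}$, so $\mathbb E(\Lambda_n-\Lambda_{n_1})\le C\varepsilon^2$. The transition density of $\eta$ likewise gives $\mathbb E(L_n-L_{n_1})\le C\varepsilon^2$. Both increments are therefore at most $1$, except with probability $O(\varepsilon^2)$. The result for $n_1$ and (8) give the result for $n$. ∎

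For the Lyapunov observable, the logarithm in (10) cannot be removed.

**Theorem III.2.** Let $f=\log S'$. If $n\varepsilon\le1$ and $N$ is large enough, the left side of (10) is at least $c\log N/\sqrt N$.

*Proof.* Suppose $\phi_0\le n/2$, and consider the first $\lfloor N/2\rfloor$ points of the orbit from time $\phi_0$ on. If at least $\sqrt N$ of them lie in $Y$, then $\Lambda_n\ge c\sqrt N$, since $\inf_Yf>0$.

Otherwise one of these visits has return time at least $\sqrt N/3$. By (11) and (13), it lies within $CN^{-1/4}$ of a pole, where $f\ge\frac12\log N-C$. Thus for large $N$,

$$\mathbb P(\Lambda_n\le\ell/4)\le\mathbb P(\phi_0>n/2)\le C/N.$$

On the other hand, $\kappa L_n\le\ell/4$ if the inverse subordinator is killed, or makes a jump longer than $n$, before level $\ell/4$. Such events occur at rate $\sqrt{2/\pi}\,w(n)/\kappa$. This rate is at least $c/\sqrt N$ when $n\varepsilon\le1$. Hence $\mathbb P(\kappa L_n\le\ell/4)\ge c\ell/\sqrt N$. ∎

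## IV. Normalized Lyapunov exponent

Take $f=\log S'$, so that $\log|(T^n)'|=\Lambda_n-n\varepsilon$. For $\varepsilon>0$ the Lyapunov exponent is $\lambda(\alpha)=\bar f-\varepsilon$.

We now specialize to the SGB transformations. The logarithm of each factor of $S'$ in (3) has principal value integral $2\pi$. Therefore

$$I=2\pi(K-1),\qquad \kappa_0^2=12\pi\,\frac{K-1}{K+1}.$$

For small $\varepsilon>0$ the invariant density is the Cauchy density whose scale $\gamma$ solves $|\alpha|S(i\gamma)=i\gamma$ [1,4]. The Poisson integral of $\log S'$ then gives

$$\bar f=\sum_{j=1}^{K-1}\log\frac{(1+\gamma)^2}{\gamma^2+t_j^2}.$$

So the approximating law in (10) has no fitted constant.

**Corollary IV.1.** Let $T=S_{K,\alpha}$, and let the initial density be admissible.

(i) *Critical point.* For $\alpha=\pm1$, put $c(K)=\sqrt{(K+1)/(24(K-1))}$. As $n\to\infty$,

$$\sup_{z\ge0}\left|\mathbb P\Big(\frac{c(K)}{\sqrt n}\log|(T^n)'|\le z\Big)-\frac2\pi\int_0^ze^{-u^2/\pi}du\right|\asymp\frac{\log n}{\sqrt n}.$$

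(ii) *Critical window.* If $|\alpha|=e^{-\tau/n}$ with $\tau\in\mathbb R$ fixed, then $n^{-1/2}\log|(T^n)'|$ converges in distribution to $\kappa_0L_1^\tau$.

(iii) *Chaotic side.* If $\varepsilon\downarrow0$ and $n\varepsilon\to\infty$, then $n^{-1/2}\big(\log|(T^n)'|-n\lambda(\alpha)\big)$ converges to a centered normal law of variance

$$24\log2\cdot\frac{K-1}{K+1}.$$

(iv) *Dissipative side.* If $\varepsilon\uparrow0$ and $n\varepsilon\to-\infty$, then $|\varepsilon|^{1/2}\big(\log|(T^n)'|-n\log|\alpha|\big)$ converges to an exponential law of mean $\pi\sqrt{3(K-1)/(K+1)}$.

*Proof.* The variable $L_n^0$ has the law of $|\beta_n|$, whose mean is $\sqrt{2n/\pi}$. So (i) follows from Theorems III.1 and III.2.

By Brownian scaling, $L_n^\varepsilon$ has the law of $\sqrt n\,L_1^{n\varepsilon}$, which gives (ii). It also has the law of $|\varepsilon|^{-1/2}L^{\operatorname{sgn}\varepsilon}_{n|\varepsilon|}$.

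The inverse of $L^1$ has Laplace exponent

$$2\,\frac{\Gamma((s+1)/2)}{\Gamma(s/2)}=\sqrt\pi\,\big(s-s^2\log2+O(s^3)\big).$$

Its mean and variance per unit level are thus $\sqrt\pi$ and $2\sqrt\pi\log2$. By the renewal central limit theorem, $(L_t^1-t/\sqrt\pi)/\sqrt t$ is asymptotically normal with variance $2\log2/\pi$. Together with (9), this gives (iii).

The inverse of $L^{-1}$ is killed at rate $2/\sqrt\pi$. So $L^{-1}_\infty$ is exponential with mean $\sqrt\pi/2$, which gives (iv). ∎

**Table I.** Constants for the SGB transformations.

| $K$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $b$ | $1$ | $8/3$ | $5$ | $8$ | $35/3$ |
| $I$ | $2\pi$ | $4\pi$ | $6\pi$ | $8\pi$ | $10\pi$ |
| $c(K)^{-2}$ | $8$ | $12$ | $72/5$ | $16$ | $120/7$ |

At $\alpha=\pm1$ the return sequence is $a_n=\pi^{-1}\sqrt{2n/b}$, a value that can also be obtained from Aaronson's theory [3]. This confirms the conjecture in [1] for $S_{2,-1}$.

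For $S_{3,\pm1}$ it gives $\sqrt{3n}/(2\pi)$, half the value conjectured there. The integral $I$ equals $4\pi$, whereas [1] uses $2\pi$. The two corrections cancel in $c(3)$, so the formula agrees with the value reported in [1].

## V. Conclusion

Near $\alpha=\pm1$, Birkhoff sums of Boole-type maps follow the local time of an Ornstein–Uhlenbeck process with drift coefficient $\log|\alpha|$. The Gaussian, Mittag-Leffler and exponential laws are three regimes of this one family. The error is $O(\log N/\sqrt N)$ for every observation time.

For the Lyapunov sum, this order is exact at the critical points, on the dissipative side, and on the chaotic side up to time $1/\varepsilon$. The paper does not establish sharpness for later times on the chaotic side, or for other observables.
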